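\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate, hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\wt}{\check{\mathbf{w}}}
\newcommand{\Gt}{\check{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{mconj}{Conjecture}
\newtheorem{mcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
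\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[The Landau--Ginzburg Dubrovin conjecture]{The Landau--Ginzburg Dubrovin conjecture away from small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Landau--Ginzburg form of Dubrovin's conjecture asserts that the FJRW theory of an invertible polynomial with an admissible symmetry group is generically semisimple exactly when its category of graded matrix factorisations has a full exceptional collection. We prove this in any number $n$ of variables when the index of the group in the maximal one has no prime factor smaller than $2n-1$, and for every admissible group when $n\leq 3$ or the polynomial is a loop. In these cases both properties hold precisely when the dual group preserves a non-degenerate quadratic form. We also prove an equivariant form of the conjecture for all invertible polynomials and all admissible groups. The case of two variables settles a conjecture of Francis, He and Shen.
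\end{abstract}
\maketitle

\section{Introduction}
A quasi-homogeneous singularity with a group of symmetries has two invariants of rather different kinds. Its A--model, FJRW theory \cite{FJR, PV}, is an intersection theory on moduli spaces of spin curves, and its genus zero part is a Frobenius manifold. Its B--model is a category of equivariant matrix factorisations. For a Fano manifold, the corresponding invariants are quantum cohomology and the derived category, and Dubrovin \cite{DubrovinICM} conjectured that the first is generically semisimple if and only if the second has a full exceptional collection. This article is about the analogous statement for singularities. We show that, for invertible polynomials, both sides are largely governed by one elementary condition on the mirror group.\\

Let $A=(a_{ij})$ be an $n\times n$ matrix of non-negative integers, and consider the polynomial $\w$ and its Berglund--H\"ubsch transpose $\wt$,
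\[
\w=\sum_{i=1}^n\prod_{j=1}^nx_j^{a_{ij}},\qquad \wt=\sum_{j=1}^n\prod_{i=1}^ny_i^{a_{ij}}.
\]
Following \cite{KreuzerSkarke, HPSV}, we call $\w$ \emph{invertible} if it is a sum, in disjoint sets of variables, of polynomials of the following types, where all $p_i\geq 2$:
\begin{itemize}
\item Fermat: $x_1^{p_1}$,
\item Loop: $x_1^{p_1}x_2+\dots+x_{k-1}^{p_{k-1}}x_k+x_k^{p_k}x_1$,
\item Chain: $x_1^{p_1}x_2+\dots+x_{k-1}^{p_{k-1}}x_k+x_k^{p_k}$.
\end{itemize}
We order the monomials so that $a_{ii}\geq 2$. Each row and each column of $A$ then has at most one further non-zero entry, and this entry is $1$.

Let $\Gamma_\w\subseteq(\C^*)^n$ be the group of diagonal transformations which rescale $\w$, let $\chi$ be the character by which they do so, and put $G_\w=\ker\chi$. A subgroup $\Gamma\subseteq\Gamma_\w$ is \emph{admissible} if it contains the identity component. We write
\[
G=\Gamma\cap G_\w,\qquad Q=\Gamma_\w/\Gamma=G_\w/G,\qquad \ell=|Q|.
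\]
The B--model of $(\w,\Gamma)$ is the $\Z$-graded category $\mf(\C^n,\Gamma,\w)$ of $\Gamma$-equivariant matrix factorisations. The A--model is a formal Frobenius manifold structure on a finite dimensional state space $\sH_{\w,G}$. Unless we say otherwise, we use the algebraic construction of this structure by Polishchuk and Vaintrob \cite{PV}.

\begin{mconj}[{\cite[Conjecture 3]{Habermann}, \cite[Conjecture 1.1]{FHS}}]\label{Conj}
For an invertible polynomial $\w$ and an admissible group $\Gamma$, the Frobenius manifold $\sH_{\w,G}$ is generically semisimple if and only if $\mf(\C^n,\Gamma,\w)$ has a full exceptional collection of length $\dim\sH_{\w,G}$.
\end{mconj}

When $\ell=1$, both properties always hold. Semisimplicity follows from the mirror theorems of \cite{HLSW, HPSV}, and the collection was constructed by Favero, Kaplan and Kelly \cite{FKK}. For smaller groups they can fail, as they do for $x_1^3+x_2^3+x_3^3$ with $\Gamma=\C^*$, and much less is known. In two variables, Habermann \cite[Corollary 1]{Habermann} constructed a tilting object for every admissible group. Francis, He and Shen conjectured that the corresponding FJRW theories are all semisimple. They proved this for simple singularities and for Brieskorn--Pham polynomials with the smallest admissible group \cite[Conjecture 1.3, Theorem 1.4]{FHS}; some further examples appear in \cite{HeShen}. Their method is to compute a quantum Euler class, and its reach is limited by the need to know correlators with broad insertions. In three variables, exceptional collections can be obtained by comparison with orbifold curves \cite{Orlov09, GeigleLenzing}. We know of no general result on either side in higher dimensions.\\

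To state our results we need the dual group of Berglund and Henningson \cite{BergHenn, Krawitz}. The map
\[
\rho:\Z^n\rightarrow G_\w,\qquad m\mapsto\exp(2\pi\sqrt{-1}A^{-1}m)
\]
is onto, and it sends $\one=(1,\dots,1)$ to the grading element $J\in G$. Put $M=\rho^{-1}(G)$, so that $Q=\Z^n/M$. The \emph{dual group} is
\[
\Gt=\Hom(Q,\C^*)\subseteq\Hom(\Z^n,\C^*)=(\C^*)^n.
\]
It acts on the space $V=\C^n$ with coordinates $y_i$, and the monomial $y^m$ is invariant exactly when $m\in M$. Since $M$ contains $\one$ and the columns of $A$, the group $\Gt$ lies in $\mathrm{SL}(V)$ and preserves $\wt$.

We call $\Gt$ \emph{orthogonal} if it preserves a non-degenerate quadratic form on $V$. Equivalently, $V$ is a self-dual representation. Equivalently again, there is an involution $i\mapsto i^*$ of $\{1,\dots,n\}$, possibly with fixed points, such that every $y_iy_{i^*}$ is invariant. Our main result is the following.

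\begin{mthm}\label{MainThm}
Let $\w$ be an invertible polynomial in $n$ variables and $\Gamma$ an admissible group of index $\ell$. Assume that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\ell$ has no prime factor smaller than $2n-1$,
\item $n\leq 3$,
\item $\w$ is a loop, or $\ell$ is prime.
\end{enumerate}
Then Conjecture~\ref{Conj} is true for $(\w,\Gamma)$. Moreover, each of its two sides holds if and only if $\Gt$ is orthogonal.
\end{mthm}

\begin{ex}
Let $\w=x_1^p+\dots+x_n^p$ with $p\geq 2n-1$ prime. The groups $G$ are the subspaces of $\mathbb{F}_p^n$ which contain $\one$. Both sides of the conjecture hold if there is an involution with $e_i+e_{i^*}\in G$ for all $i$, and otherwise both fail.
\end{ex}

The residual symmetry group $Q$ acts on both models. We call an exceptional collection \emph{$Q$-invariant} if $Q$ permutes its objects up to isomorphism and shift. Once this symmetry is taken into account, the analogue of Conjecture~\ref{Conj} needs no hypothesis at all. It is the equivalence of (c) and (d) below.

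\begin{mthm}\label{EquivThm}
For every invertible polynomial $\w$ and every admissible group $\Gamma$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\Gt$ is orthogonal,
\item $\wt$ has a $\Gt$-equivariant Morsification,
\item the quantum product on $\sH_{\w,G}$ is semisimple at the generic point of the fixed subspace $\sH_{\w,G}^Q$,
\item $\mf(\C^n,\Gamma,\w)$ has a $Q$-invariant full exceptional collection,
\item $\sH_{\w,G'}$ is generically semisimple for every group $G\subseteq G'\subseteq G_\w$,
\item $\mf(\C^n,\Gamma',\w)$ has a full exceptional collection for every group $\Gamma\subseteq\Gamma'\subseteq\Gamma_\w$.
\end{enumerate}
\end{mthm}

In two and three variables the outcome is especially simple.

\begin{mcor}\label{CurveCor}
The FJRW theory of an invertible polynomial in two variables is generically semisimple for every admissible group. This is also true for the analytic theory of \cite{FJR}, so \cite[Conjecture 1.3]{FHS} holds.
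\end{mcor}

\begin{mcor}\label{SurfaceCor}
For $n=3$, each side of Conjecture~\ref{Conj} holds if and only if the projective curve $(\w^{-1}(0)\setminus\{0\})/\Gamma$ has genus zero.
\end{mcor}

\begin{rmk}
We do not prove Conjecture~\ref{Conj} in full. We show that both sides hold whenever $\Gt$ is orthogonal, and that both fail whenever the Hochschild homology of the B--model is not concentrated in degree zero. Pairs of neither kind exist, but only when $n\geq4$ and a prime smaller than $2n-1$ divides $\ell$; see Section~\ref{SmallPrimes}. We also do not consider the finer parts of Dubrovin's conjecture, which concern Stokes and connection matrices.
\end{rmk}

\subsection{Strategy of proof}
The starting point is Habermann's observation \cite{Habermann} that, in two variables, adding a multiple of $y_1y_2$ to $\wt$ is an equivariant Morsification. Orthogonality is the condition under which enough such monomials exist in general, and we put them to use on both sides.

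On the B--side, we realise $\mf(\C^n,\Gamma,\w)$ on a toric stack, adjoin one ray for each monomial $y_iy_{i^*}$, and run the toric minimal model programme. This is the method by which Kawamata \cite{Kawamata} produced exceptional collections on toric stacks, in the form given to it by Ballard, Favero and Katzarkov \cite{BFKVGIT}; variation of GIT is also the tool used in \cite{FKK}. There are two new points. Orthogonality is inherited by every wall, and it forces the potential on the minimal model to be Morse.

On the A--side, we compute no correlators. The $Q$-invariant part of the theory for $G$ is also the $\Gt$-invariant part of the theory for $G_\w$, and the latter is known by the mirror theorem of \cite{HPSV}. A Frobenius algebra is semisimple as soon as its invariants under a finite group of symmetries are. This disposes of all the remaining, broad, states at once.

For the converse, either side of the conjecture forces the Hochschild homology into degree zero. On the mirror this is a constraint on the ages of elements of $\Gt$. We turn it into orthogonality using the non-vanishing of Dirichlet $L$-values and a theorem of Aoki on Hodge classes of Fermat varieties.

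\subsection{Structure of the paper}
Section~\ref{BModel} constructs the exceptional collections, and Section~\ref{AModel} proves semisimplicity. These two sections are independent of each other. Section~\ref{Converse} establishes the converse statements and completes the proofs of the results above. Section~\ref{SmallPrimes} gives two examples which show what changes at small primes.

\section{The B-model}\label{BModel}
The goal of this section is to show that (a) implies (d) in Theorem~\ref{EquivThm}. The proof is an induction, and we first enlarge the class of models so that it is closed under the inductive step.

Let $\Gamma$ be a diagonalisable group acting on a smooth variety $U$, and let $W$ be a function of weight $\chi$. We write $\mf(U,\Gamma,W)$ for the idempotent completion of the derived category of equivariant coherent factorisations of $W$ \cite{BFKKernels}. For $(\C^n,\Gamma,\w)$ the completion changes nothing, since graded maximal Cohen--Macaulay modules form a Krull--Schmidt category. We use two standard facts.
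\begin{enumerate}[(B1)]
\item Restriction to an invariant open set containing the critical locus of $W$ is an equivalence \cite[Section 2]{FKK}.
\item The category is split-generated by the equivariant coherent sheaves on the reduced critical locus \cite{OrlovCompletions}, \cite[Section 4]{BFKKernels}.
\end{enumerate}

\subsection{Toric Landau--Ginzburg models}
Fix a lattice $N$, linearly independent elements $u_i\in N^\vee$ indexed by a finite, possibly empty, set $I$, and an element $\kappa\in N$ with $u_i(\kappa)=1$ for all $i$. Write $u:N\rightarrow\Z^I$ for the resulting map, and put
\[
C=\{v\in N_\R\mid u_i(v)\geq0\text{ for all }i\in I\}.
\]
Let $(b_a)_{a\in S}$ be a finite family in $N\cap C$ which spans $N_\R$. To these data we attach the group
\[
\Gamma_\X=\Big\{(t,\chi)\in(\C^*)^S\times\C^*\ \Big|\ \prod_at_a^{b_a}=\chi^\kappa\text{ in }N\otimes\C^*\Big\},
\]
which acts on $\C^S$ through $t$, and the potential of weight $\chi$
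\[
W=\sum_{i\in I}W_i,\qquad W_i=\prod_{a\in S}z_a^{u_i(b_a)}.
\]

The cocharacter lattice of $\ker\chi$ is $\Lambda=\{\lambda\in\Z^S\mid\sum\lambda_ab_a=0\}$. Let $D_a\in\Lambda_\R^\vee$ be the coordinate functions, and put $K=-\sum_aD_a$. For $z\in\C^S$, let $\tau(z)=\{a\mid z_a=0\}$. The semistable locus of $\theta\in\Lambda_\R^\vee$ is
\[
U_\theta=\{z\in\C^S\mid\theta\text{ lies in the cone generated by the }D_a\text{ with }a\notin\tau(z)\}.
\]
The linear relations among the $D_a$ are given by $N_\R^\vee$. Hence, if $\theta=\sum c_aD_a$, then $z\in U_\theta$ if and only if there is an $\omega\in N_\R^\vee$ such that
\begin{equation}\label{Support}
\omega(b_a)+c_a\geq0\text{ for all }a,\text{ with equality for }a\in\tau(z).
\end{equation}
In particular, $z\in U_K$ if and only if there is an $\omega$ such that
\begin{equation}\label{KSupport}
\omega(b_a)\geq1\text{ for all }a,\text{ with equality for }a\in\tau(z).
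\end{equation}

A \emph{wall} is a hyperplane in $\Lambda_\R^\vee$ spanned by some of the $D_a$, and $\theta$ is \emph{generic} if it lies on no wall. The set $U_\theta$ is locally constant away from the walls. For any $\theta_0$, we have $U_\theta\subseteq U_{\theta_0}$ when $\theta$ is close to $\theta_0$.

A \emph{toric model} $\X$ consists of the above data together with a generic $\theta$. Its category is $\mf(\X)=\mf(U_\theta,\Gamma_\X,W)$. We say that $\X$ is
\begin{itemize}
\item \emph{proper} if the $b_a$ generate the cone $C$,
\item \emph{orthogonal} if $\C^I$ is a self-dual representation of the finite group $\Gt_\X=\Hom(\Z^I/u(N),\C^*)$. Equivalently, there is an involution of $I$ with $e_i+e_{i^*}\in u(N)$ for all $i$.
\end{itemize}
A \emph{symmetry} of $\X$ is a pair $(t,\chi)\in(\C^*)^S\times\C^*$ with $W(tz)=\chi W(z)$. Symmetries act on $\mf(\X)$ by pullback, and an exceptional collection is \emph{invariant} if they permute its objects up to isomorphism and shift.

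\begin{ex}\label{BasicEx}
Let $N=M$, let $u_1,\dots,u_n$ be the coordinates, let $\kappa=\one$, and let $b_1,\dots,b_n$ be the columns of $A$. Then $\Lambda=0$, $U_\theta=\C^n$ and $W=\w$. An element $\exp(2\pi\sqrt{-1}(\xi,s))$ lies in $\Gamma_\X$ if and only if $A\xi-s\one\in M$, so $\Gamma_\X=\Gamma$. The group of symmetries is $\Gamma_\w$, and $\Gt_\X=\Gt$. This model is usually not proper.
\end{ex}

We record three elementary lemmas.

\begin{lem}\label{FanLemma}
Let $z,z'\in U_\theta$ with $\theta$ generic. The vectors $b_a$ with $a\in\tau(z)$ are linearly independent. If $\sum_{a\in\tau(z)}c_ab_a=\sum_{a\in\tau(z')}c'_ab_a$ with all coefficients positive, then $\tau(z)=\tau(z')$.
\end{lem}
\begin{proof}
By genericity, the $D_a$ with $a\notin\tau(z)$ generate a cone of full dimension with $\theta$ in its interior. Thus no non-zero element of $\Lambda_\R$ is supported on $\tau(z)$, which is the first claim. For the second, extend $c$ and $c'$ by zero and put $\lambda=c-c'\in\Lambda_\R$. Then $\lambda_a\leq0$ for $a\notin\tau(z)$, and $\lambda_a\geq0$ for $a\notin\tau(z')$. If $\lambda$ were non-zero, $\theta(\lambda)$ would be both negative and positive.
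\end{proof}

\begin{lem}\label{AddRay}
If we adjoin to a proper model any vector $b_0\in N\cap C$, or delete a vector $b_a=0$ from a model with $U_\theta\neq\emptyset$, then the new $\theta$ can be chosen so that the category is unchanged. The identification is compatible with the symmetries of the original model.
\end{lem}
\begin{proof}
Write $\theta=\sum c_aD_a$. As $b_0$ is a non-negative combination of the $b_a$, the inequalities in \eqref{Support} bound $\omega(b_0)$ from below. For $c_0\gg0$, the new inequality therefore holds strictly whenever the old ones hold, and the new semistable locus is $\C^*\times U_\theta$. This remains so after a small perturbation making the new parameter generic. The character $t_0$ of the new group is surjective with kernel $\Gamma_\X$. Restriction to $z_0=1$ thus identifies the two quotient stacks and their potentials. Symmetries extend by acting trivially on $z_0$.

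If $b_a=0$, then $z_a$ is nowhere zero on $U_\theta$ by Lemma~\ref{FanLemma}, and the same argument applies in reverse.
\end{proof}

\begin{lem}\label{CritLemma}
Let $z$ be a critical point of $W$, and put $d_i=\sum_{a\in\tau(z)}u_i(b_a)$.
\begin{enumerate}[\rm(i)]
\item We have $d_i\geq1$ for all $i\in I$.
\item If $a\in\tau(z)$ and $d_i=u_i(b_a)=1$, then $d_j=u_j(b_a)=1$ for some $j\neq i$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $z_a\partial_aW=\sum_iu_i(b_a)W_i$. Since the $b_a$ span and the $u_i$ are independent, every $W_i$ vanishes at $z$, which is (i). For $a\in\tau(z)$, the derivative $\partial_aW_j(z)$ is non-zero exactly when $d_j=u_j(b_a)=1$. These derivatives sum to zero, so this cannot happen for exactly one $j$.
\end{proof}

\subsection{Crossing a wall}
Let $\theta_0$ lie on exactly one wall $\lambda^\perp$, where $\lambda\in\Lambda$ is primitive, and suppose that $\sum_a\lambda_a>0$. Let $\theta_\pm$ be nearby generic points with $\pm\theta_\pm(\lambda)>0$, and let $\X_\pm$ be the corresponding models. Moving in the direction $K$ takes us from $\X_+$ to $\X_-$.

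\begin{prop}\label{WallProp}
Suppose that all the $b_a$ are non-zero. There is a toric model $\X'$ with $\rank N'<\rank N$ and a semi-orthogonal decomposition
\[
\mf(\X_+)=\langle\mf(\X'),\dots,\mf(\X'),\mf(\X_-)\rangle.
\]
Each symmetry of $\X_+$ preserves each component, and acts on it as a symmetry of $\X'$ or $\X_-$. If $\X_+$ is proper and orthogonal, then so is $\X'$.
\end{prop}
\begin{proof}
Write $S=S_-\sqcup S_0\sqcup S_+$ according to the sign of $\lambda_a$, and let $Z=U_{\theta_0}\cap\C^{S_0}$ be the fixed locus of $\lambda$ in $U_{\theta_0}$. Any proper subspace which is spanned by some of the $D_a$ and contains $\theta_0$ equals $\lambda^\perp$. So a cone generated by some of the $D_a$ which contains $\theta_0$ fails to contain $\theta_\pm$ exactly when none of its generators is indexed by $S_\pm$. Hence
\[
U_{\theta_0}\setminus U_{\theta_+}=Z\times\C^{S_-},\qquad U_{\theta_0}\setminus U_{\theta_-}=Z\times\C^{S_+}.
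\]
This is an elementary wall crossing, and $\chi\circ\lambda$ is trivial. By \cite[Theorem 3.5.2]{BFKVGIT}, the category $\mf(\X_+)$ has a semi-orthogonal decomposition into $\mf(\X_-)$ and $\sum_a\lambda_a$ copies of
\begin{equation}\label{WallCat}
\mf(Z,\Gamma_\X/\lambda(\C^*),W|_Z).
\end{equation}
The copies of \eqref{WallCat} are embedded by twisting by a character, pulling back to an unstable stratum and pushing forward. The category $\mf(\X_-)$ is embedded through a window, defined by $\lambda$-weights along $Z$. Symmetries commute with all these operations.

To describe \eqref{WallCat}, let $L\neq0$ be the real span of the $b_a$ with $a\notin S_0$. Put
\[
N'=N/(N\cap L),\qquad I'=\{i\in I\mid u_i|_L=0\},\qquad S'=S_0,
\]
and let $\kappa'$ and $b_a'$ be the images of $\kappa$ and $b_a$. The potential of these data is $W|_{\C^{S_0}}$. Since the $D_a$ with $a\in S_0$ span $\lambda^\perp$, the surjection $\Lambda_\R\rightarrow\Lambda'_\R$ has kernel $\R\lambda$. Thus $(\Lambda'_\R)^\vee=\lambda^\perp$. The point $\theta_0$ is generic in this space, and its semistable locus is $Z$. This defines $\X'$.

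The homomorphism $(\C^*)^{S_-\sqcup S_+}\rightarrow(N\cap L)\otimes\C^*$ is surjective, and hence so is the projection $\Gamma_\X/\lambda(\C^*)\rightarrow\Gamma_{\X'}$. The kernel of this projection is finite, acts trivially on $Z$ and lies in $\ker\chi$. Decomposing by its characters writes \eqref{WallCat} as a finite direct sum. Twisting by a character identifies each summand with $\mf(\X')$.

The vector $\sum_{a\notin S_0}b_a$ lies in $L$, and $u_i$ is positive on it for every $i\notin I'$. So the image of $C$ in $N'_\R$ is the whole cone $\{u_i\geq0\text{ for }i\in I'\}$, and properness is inherited. Finally, $u'(N')$ is the projection of $u(N)$ to $\Z^{I'}$. Therefore $\Gt_{\X'}$ is the subgroup of $\Gt_\X$ acting trivially on $\C^{I\setminus I'}$. As a representation of this subgroup, $\C^I$ is the sum of $\C^{I'}$ and a trivial representation. If $\C^I$ is self-dual, then so is $\C^{I'}$.
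\end{proof}

\subsection{The first and last models}
We begin by replacing Example~\ref{BasicEx} with a proper model.

\begin{lem}\label{FirstModel}
There is a proper toric model $\X$ with $\Gt_\X=\Gt$ and an equivalence $\mf(\X)\simeq\mf(\C^n,\Gamma,\w)$, under which $\Gamma_\w$ acts by symmetries of $\X$.
\end{lem}
\begin{proof}
Let $\check q\in\R^n_{>0}$ be the weights of $\wt$, so that $\check q(b_j)=1$ for $j=1,\dots,n$. Choose a multiple $r$ of $\ell$ with $r\check q_k>1$ and $r>2a_{kk}$ for all $k$. Adjoin the vectors $b_{n+k}=re_k\in M$ to Example~\ref{BasicEx}, and take $\theta$ generic and close to $K$. This model is proper. Using \eqref{Support} with $\omega$ close to $\check q$, we see that $U_\theta$ contains the open set $\C^n\times(\C^*)^n$. The quotient of this set is $[\C^n/\Gamma]$, with potential $\w$. By (B1), it suffices to show that it contains every critical point $z\in U_\theta$.

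Since $U_\theta\subseteq U_K$, there is an $\omega$ satisfying \eqref{KSupport}. Its coordinates $\omega_i=\omega(e_i)$ are at least $1/r$. Suppose that $n+k\in\tau(z)$, so that $\omega_k=1/r$. As $\omega(b_k)\geq1$, we must have $b_k=a_{kk}e_k+e_i$ for some $i\neq k$ with $\omega_i>1/2$. The only other vectors with a non-zero $i$-th coordinate are $b_i$ and $b_{n+i}$. That coordinate is at least $2$ for both, so neither is indexed by $\tau(z)$. Lemma~\ref{CritLemma}(i) now gives $k\in\tau(z)$ and $d_i=1$. But the only other non-zero coordinate of $b_k$ is $a_{kk}\geq2$, which contradicts Lemma~\ref{CritLemma}(ii).
\end{proof}

The next result describes the model at which the wall crossings stop. It is here that the quadratic monomials are used.

\begin{prop}\label{LastModel}
Let $\X$ be a proper toric model with $U_\theta\subseteq U_K$. Suppose that there is an involution of $I$ such that each $e_i+e_{i^*}$ is one of the $u(b_a)$. Then $\mf(\X)$ is generated by a finite, possibly empty, set of mutually orthogonal exceptional objects.
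\end{prop}
\begin{proof}
If $W$ has no critical point in $U_\theta$, the category is zero. Otherwise, let $z$ be one, put $\tau=\tau(z)$, and choose $\omega$ as in \eqref{KSupport}. Then $\omega$ is positive on $C\setminus\{0\}$. So $C$ contains no line, and $u$ identifies $N$ with a sublattice of $\Z^I$ of finite index. The coordinates of $\omega$ satisfy
\[
\omega_i>0,\qquad\omega_i+\omega_{i^*}\geq1.
\]
Call the $b_a$ with $a\in\tau$ the \emph{active} vectors. They are linearly independent, and $\omega$ takes the value $1$ on each of them.

\emph{Step 1. Every active vector has the form $e_i+e_j$. The graph on $I$ with these edges is a disjoint union of single edges and odd cycles, where $2e_i$ counts as a cycle of length one.}

No $e_i$ is active. Otherwise $\omega_i=1$, no other active vector could involve $i$, and Lemma~\ref{CritLemma}(ii) would fail. So the coordinates of every active vector sum to at least $2$.

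Let $I_1\subseteq I$ be a non-empty subset, stable under the involution, such that each active vector is supported either in $I_1$ or in its complement. We prove the claim on $I_1$ by induction on $|I_1|$. Let $\varepsilon$ be the least value of $\omega_i$ on $I_1$. By Lemma~\ref{CritLemma}(i), each $i\in I_1$ occurs in an active vector, so $\omega_i\leq1-\varepsilon$. In particular, $\varepsilon\leq1/2$.

Suppose first that $\varepsilon=1/2$. Then $\omega_i=1/2$ on $I_1$, so all active vectors supported there are edges, and $d_i$ is the valency of $i$. A component with a vertex of valency one is a single edge, by Lemma~\ref{CritLemma}(ii). In any other component, all valencies are at least two. By linear independence, such a component has at most as many edges as vertices, so it is a cycle. For the same reason, the cycle is odd.

Now suppose that $\varepsilon<1/2$, and put
\[
B=\{i\in I_1\mid\omega_i=\varepsilon\},\qquad B'=\{i\in I_1\mid\omega_i=1-\varepsilon\}.
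\]
The involution maps $B$ into $B'$, so $|B|\leq|B'|$. An active vector involving $i\in B'$ must be $e_i+e_j$ with $j\in B$. These vectors form a bipartite graph on $B\sqcup B'$, which is a forest by linear independence. Let $T$ be one of its components. If some $i\in T\cap B'$ has valency one, then $d_i=1$, and its neighbour $j$ has $d_j=1$ by Lemma~\ref{CritLemma}(ii). In this case $T$ is a single edge, and no other active vector involves $i$ or $j$. If not, counting edges gives $|T|-1\geq2|T\cap B'|$, that is, $|T\cap B|>|T\cap B'|$. Since $|B|\leq|B'|$, the second case never occurs. Hence $|B|=|B'|$, the set $B\sqcup B'$ is stable under the involution, and the claim holds on it. We conclude by applying the inductive hypothesis to $I_1\setminus(B\sqcup B')$.

\emph{Step 2. The critical locus is a finite union of orbits of $\ker\chi$, and the Hessian of $W$ is non-degenerate in the normal directions.}

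Write $\tau=\tau_1\sqcup\tau_2$, where $\tau_1$ indexes the single edges and $\tau_2$ the edges of cycles. Then
\[
\one=\sum_{a\in\tau_1}b_a+\frac12\sum_{a\in\tau_2}b_a.
\]
By Lemma~\ref{FanLemma}, the set $\tau$ is therefore the same for all critical points. On the open set where $z_a\neq0$ for all $a\notin\tau$, we have
\[
W=\sum_{a\in\tau_1}z_a(f_a+f_a')+\sum_ig_iz_{a(i)}z_{a'(i)}.
\]
Here $i$ runs over the vertices of the cycles, $a(i)$ and $a'(i)$ are the edges at $i$, and $f_a$, $f_a'$ and $g_i$ are monomials in the non-vanishing coordinates. The critical locus is given by $z_a=0$ for $a\in\tau$ and $f_a/f'_a=-1$ for $a\in\tau_1$.

The characters $f_a/f_a'$ are ratios of disjoint pairs of the $W_i$, so they are independent. The critical locus is thus smooth of codimension $|\tau|+|\tau_1|=|I|=\rank N$. Its dimension is that of $\ker\chi$, which acts with finite stabilisers, so it is a finite union of orbits. The normal Hessian is the sum of a hyperbolic plane for each $a\in\tau_1$ and one form for each cycle. For an odd cycle, this form has determinant $2\prod g_i\neq0$.

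\emph{Step 3. The category.}

Let $O$ be the $\Gamma_\X$-orbit of a critical point $z$. By Step 2, the stabiliser $\Gamma_z$ is one dimensional, and $\chi$ maps it onto $\C^*$ with finite kernel $G_z$. Every equivariant coherent sheaf on $O$ is a sum of twists of $\mathcal{O}_O$ by characters of $\Gamma_z$. Twisting by $\chi$ is the shift $[2]$, so up to even shifts these twists are indexed by the characters of $G_z$. Let $\mathcal{G}_O$ be the sum of one representative for each character. The objects $\mathcal{G}_O$ split-generate by (B2), and they are mutually orthogonal because their supports are disjoint.

Morphisms between the summands of $\mathcal{G}_O$ can be computed $\Gamma_z$-equivariantly on the formal neighbourhood of $z$ in a slice to $O$. There $\mathcal{O}_O$ becomes the stabilised residue field, whose cohomological endomorphism algebra is the Clifford algebra $\mathrm{Cl}$ of the Hessian \cite{Dyckerhoff}. Hence
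\[
\End^\bullet(\mathcal{G}_O)\simeq\big(\mathrm{Cl}\otimes\End_\C(\C[G_z])\big)^{G_z}
\]
as ungraded algebras. The algebra $\mathrm{Cl}$ is semisimple by Step 2, and so the right-hand side is too. A $\Z$-grading on a finite dimensional semisimple algebra is given by an inner derivation. Thus $\End^\bullet(\mathcal{G}_O)$ is a product of endomorphism algebras of graded vector spaces. Splitting idempotents writes $\mathcal{G}_O$ as a sum of shifts of mutually orthogonal exceptional objects.
\end{proof}

\subsection{The exceptional collection}
\begin{thm}[Theorem~\ref{EquivThm}, (a)$\Rightarrow$(d)]\label{BThm}
The category of every proper orthogonal toric model has an invariant full exceptional collection. In particular, if $\Gt$ is orthogonal, then $\mf(\C^n,\Gamma,\w)$ has a $Q$-invariant full exceptional collection.
\end{thm}
\begin{proof}
We use induction on $\rank N$, and may assume that $U_\theta$ is non-empty. By Lemma~\ref{AddRay}, we may also assume that no $b_a$ is zero and that each $e_i+e_{i^*}$ is one of the $u(b_a)$. After a small perturbation of $\theta$, the ray $\theta+sK$, $s\geq0$, avoids the intersections of distinct walls. Along it we therefore make finitely many crossings of the kind described in Proposition~\ref{WallProp}. This decomposes $\mf(\X)$ into categories of proper orthogonal models of smaller rank, to which the inductive hypothesis applies, and the category for $s\gg0$.

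For $s\gg0$ we have $U_{\theta+sK}=U_{K+\theta/s}\subseteq U_K$, so Proposition~\ref{LastModel} applies to the last category. The exceptional objects it provides are, up to shift, all the indecomposable objects of that category, so symmetries permute them. Concatenating these collections proves the first statement. The second follows from Lemma~\ref{FirstModel}.
\end{proof}

\section{The A-model}\label{AModel}
In this section we prove that (a), (b) and (c) in Theorem~\ref{EquivThm} are equivalent.

\subsection{Recollections on FJRW theory}
For $\gamma\in G_\w$, let $\w_\gamma$ be the restriction of $\w$ to the fixed subspace of $\gamma$, and let $n_\gamma$ be the dimension of this subspace. Put $H(\w_\gamma)=\Omega^{n_\gamma}/d\w_\gamma\wedge\Omega^{n_\gamma-1}$, which is $\C$ if $n_\gamma=0$. The state space is
\[
\sH_{\w,G}=\bigoplus_{\gamma\in G}H(\w_\gamma)^G,
\]
and $Q$ acts on each summand. Normalise the weights of the variables so that $\w$ has weight $1$. A homogeneous element of $H(\w_\gamma)^G$ has integral weight $k$, and we define its \emph{Hochschild degree} to be $n_\gamma-2k$. Its parity is that of $n_\gamma$. By \cite[Section 2]{PV} or \cite[Theorem 1.2]{BFKKernels}, there is a graded isomorphism
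\begin{equation}\label{HHIso}
\mathrm{HH}_*(\mf(\C^n,\Gamma,\w))\simeq\sH_{\w,G}.
\end{equation}

The genus zero correlators $\langle\alpha_1,\dots,\alpha_r\rangle^G$ are the Taylor coefficients of a supercommutative Frobenius product $\star$ on $\sH_{\w,G}$, depending formally on a point of its even part. Let $L$ be a subspace of the even part. We say that $\star$ is \emph{semisimple at the generic point of $L$} if it is semisimple over the fraction field of the ring of formal functions on $L$. This means that the determinant of the form $(\alpha,\beta)\mapsto\operatorname{tr}(\alpha\star\beta\,\star)$ does not vanish identically on $L$. \emph{Generic semisimplicity} is the case where $L$ is the whole even part, and it is implied by semisimplicity at the generic point of any $L$.

We need the following consequences of the construction in \cite{PV}.

\begin{lem}\label{Axioms}
The genus zero correlators have the following properties.
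\begin{enumerate}[\rm(i)]
\item They are invariant under $Q$.
\item If each $\alpha_i$ is $Q$-invariant, then $\langle\alpha_1,\dots,\alpha_r\rangle^G=\langle\alpha_1,\dots,\alpha_r\rangle^{G_\w}$.
\item For homogeneous $\alpha_i\in H(\w_{\gamma_i})^G$, the correlator vanishes unless $\gamma_1\cdots\gamma_r=J^{r-2}$ and the Hochschild degrees sum to zero.
\end{enumerate}
\end{lem}
\begin{proof}
We recall the definition from \cite[Sections 3--5]{PV}; see also \cite[Section 2.4]{HPSV} and \cite[Section 4.3]{Polishchuk}. Let $\mathcal{S}$ be the moduli stack of rigidified $\Gamma_\w$-spin curves of genus zero with monodromies $\gamma_1,\dots,\gamma_r$. It is a finite cover of $\overline{\mathcal{M}}_{0,r}$, and is empty unless $\gamma_1\cdots\gamma_r=J^{r-2}$. The group $G_\w^r$ acts on $\mathcal{S}$ by changing the rigidifications. The diagonal subgroup acts trivially. Since a spin structure with given monodromies on a smooth curve of genus zero is unique up to isomorphism, the action is transitive on the connected components of $\mathcal{S}$.

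The fundamental matrix factorisation is the kernel of a functor from matrix factorisations of $\bigoplus\w_{\gamma_i}$ to complexes on $\mathcal{S}$. Passing to Hochschild homology and multiplying by a Todd class gives a $G_\w^r$-equivariant map
\[
\phi:\bigotimes_iH(\w_{\gamma_i})\rightarrow H^*(\mathcal{S};\C).
\]
The stack $\mathcal{S}_G$ of rigidified $\Gamma$-spin curves covers a union of components of $\mathcal{S}$, and its fundamental matrix factorisation is pulled back from $\mathcal{S}$. Up to a constant depending only on the $\gamma_i$,
\[
\langle\alpha_1,\dots,\alpha_r\rangle^G=\frac{1}{\deg(\mathcal{S}_G/\overline{\mathcal{M}}_{0,r})}\int_{\mathcal{S}_G}\phi(\alpha_1\otimes\dots\otimes\alpha_r).
\]
Now (i) holds because the diagonal acts trivially on $\mathcal{S}$. In the situation of (ii), the integrand is $G_\w^r$-invariant, so its normalised integral is the same over every component of $\mathcal{S}$. Finally, the functor is a dg-functor between $\Z$-graded categories of $\Gamma$-equivariant objects. So $\phi$ sends a class of Hochschild degree $d$ to a sum of classes of Hodge type $(p,q)$ with $|p-q|=|d|$. These integrate to zero if $d\neq0$, which gives (iii).
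\end{proof}

Let $F_t=\wt+\sum t_my^m$ be the miniversal unfolding of $\wt$ given by a monomial basis of $\Jac\wt$, and let $(\mathcal{B},0)$ be its base. Saito's theory makes $\mathcal{B}$ a Frobenius manifold. The algebra $T_t\mathcal{B}$ is the product of the Jacobian algebras of $F_t$ at its critical points near the origin, and the Euler field $E$ is the class of $F_t$ \cite{Hertling}. We use the following mirror theorem for the maximal group.

\begin{thm}[{He--Polishchuk--Shen--Vaintrob \cite[Theorems 1.2 and 1.3]{HPSV}}]\label{Mirror}
For a suitable primitive form, there is a linear isomorphism $\Jac\wt\rightarrow\sH_{\w,G_\w}$ which identifies the Frobenius structure of $\mathcal{B}$, in flat coordinates, with that of $\sH_{\w,G_\w}$. It sends $y^m$ into the summand indexed by $J\rho(m)$.
\end{thm}

\subsection{Equivariant Morsifications}
An \emph{equivariant Morsification} of $\wt$ is a one-parameter deformation through $\Gt$-invariant functions whose general member has only non-degenerate critical points near the origin. The group $\Gt$ acts on $\mathcal{B}$ by $F_t\mapsto F_t\circ h$, and the fixed locus $\mathcal{B}^{\Gt}$ is versal for invariant deformations \cite{Slodowy}. So an equivariant Morsification exists if and only if $T_t\mathcal{B}$ is semisimple for general $t\in\mathcal{B}^{\Gt}$. The next lemma is essentially known (compare \cite{Roberts}), and we include the short proof.

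\begin{lem}[Theorem~\ref{EquivThm}, (a)$\Leftrightarrow$(b)]\label{Morsification}
The polynomial $\wt$ has an equivariant Morsification if and only if $\Gt$ is orthogonal.
\end{lem}
\begin{proof}
The differential of an invariant function at a point of $V^{\Gt}$ vanishes on the invariant complement of $V^{\Gt}$. Hence $\wt|_{V^{\Gt}}$ has an isolated critical point at the origin, and every small invariant deformation of $\wt$ has a critical point in $V^{\Gt}$. For a Morsification, the Hessian there is an invariant non-degenerate quadratic form.

Conversely, let $\Gt$ be orthogonal, and let $P$ be the space of invariant polynomials of degree at most $3\ell$. Let $v\in V$ have stabiliser $H$. Taking the differential and the Hessian at $v$ gives a linear map
\[
P\rightarrow(V^\vee)^H\oplus(\mathrm{Sym}^2V^\vee)^H.
\]
It is surjective: choose a polynomial with a given $2$-jet at $v$ and zero $2$-jet at the other points of the orbit, and average it. The second summand contains a non-degenerate form. So the $g\in P$ for which $\wt+g$ has a degenerate critical point at $v$ form a subvariety of codimension $\dim V^H+1$. There are finitely many $H$, and $v$ varies in $V^H$. It follows that $\wt+g$ is Morse for all $g$ outside a proper subvariety of $P$. For general $g$, the family $\wt+\varepsilon g$ is an equivariant Morsification.
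\end{proof}

\subsection{Semisimplicity}
The broad states are handled by the following elementary observation.

\begin{lem}\label{Averaging}
Let $R$ be a finite dimensional supercommutative Frobenius algebra over a field of characteristic zero. Let $H$ be a finite group acting on $R$ and preserving the product and the pairing. Then $R$ is semisimple if and only if $R^H$ is.
\end{lem}
\begin{proof}
The radical $\mathfrak{n}$ of $R$ consists of its nilpotent elements, and the radical of $R^H$ is $\mathfrak{n}^H$. Suppose that $\mathfrak{n}^H=0$. The functional $\langle-,1\rangle$ is invariant, so by averaging it vanishes on $\mathfrak{n}$. For $\alpha\in\mathfrak{n}$ and $\beta\in R$ we then have $\langle\alpha,\beta\rangle=\langle\alpha\beta,1\rangle=0$. Hence $\mathfrak{n}=0$. The converse is clear.
\end{proof}

We will apply this to two different actions with the same invariants. Let $h\in\Gt=\Hom(G_\w/G,\C^*)$ act on $\sH_{\w,G_\w}$ by multiplying the summand indexed by $\gamma$ by $h(\gamma)$. Since $h(J)=1$, this action preserves the correlators by Lemma~\ref{Axioms}(iii). Moreover,
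\begin{equation}\label{CommonPart}
L:=\sH_{\w,G}^Q=\bigoplus_{\gamma\in G}H(\w_\gamma)^{G_\w}=\sH_{\w,G_\w}^{\Gt}.
\end{equation}

\begin{lem}\label{FixedLocus}
Under Theorem~\ref{Mirror}, the subspace $L$ corresponds to the submanifold $\mathcal{B}^{\Gt}$.
\end{lem}
\begin{proof}
An element $h\in\Gt$ gives two automorphisms of the germ $(\mathcal{B},0)$. One is $F_t\mapsto F_t\circ h$, and the other is the one just defined, which is linear in flat coordinates. Both preserve the product and the Euler field, and both multiply $y^m\in T_0\mathcal{B}$ by $h(m)$. We claim that they agree.

The composite $\psi$ of one with the inverse of the other is tangent to the identity, and it fixes the coefficients of the characteristic polynomial of $E\star$. So $\log\psi^*$ is a formal vector field which annihilates these coefficients. Up to sign, they are the elementary symmetric functions of the critical values of $F_t$, and so their differentials are generically a basis of the cotangent space. Hence $\log\psi^*=0$.
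\end{proof}

\begin{thm}[Theorem~\ref{EquivThm}, (b)$\Leftrightarrow$(c)]\label{AThm}
The product on $\sH_{\w,G}$ is semisimple at the generic point of $L$ if and only if $\wt$ has an equivariant Morsification. In particular, $\sH_{\w,G}$ is generically semisimple if $\Gt$ is orthogonal.
\end{thm}
\begin{proof}
Let $\mathbb{K}$ be the fraction field of the ring of formal functions on $L$, and consider the Frobenius algebras
\[
R=\sH_{\w,G}\otimes\mathbb{K},\qquad R_\w=\sH_{\w,G_\w}\otimes\mathbb{K}
\]
at the generic point of $L$. Both $Q$ and $\Gt$ fix $L$ pointwise. So they act $\mathbb{K}$-linearly on $R$ and $R_\w$ respectively, preserving the product and the pairing. The pairings and structure constants of $R^Q$ and $R_\w^{\Gt}$ involve only correlators with all insertions in $L$. These two algebras are therefore equal, by \eqref{CommonPart} and Lemma~\ref{Axioms}(ii).

Applying Lemma~\ref{Averaging} twice, $R$ is semisimple if and only if $R_\w$ is. By Theorem~\ref{Mirror} and Lemma~\ref{FixedLocus}, the latter holds if and only if $T_t\mathcal{B}$ is semisimple for general $t\in\mathcal{B}^{\Gt}$. This is equivalent to the existence of an equivariant Morsification. The last statement follows from Lemma~\ref{Morsification}.
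\end{proof}

\begin{rmk}\label{Analytic}
The Hochschild degree was not used in this proof. The rest of Lemma~\ref{Axioms} also holds in the analytic theory of Fan, Jarvis and Ruan. Their virtual cycle is likewise constructed on the moduli space of rigidified curves without reference to $G$, and its invariance under $G_\w$ is part of \cite[Theorem 4.1.8]{FJR}. The analogue of Theorem~\ref{Mirror} is \cite[Theorem 1.2]{HLSW}, which applies if no chain variable of $\w$ has weight $1/2$. Under that assumption, Theorem~\ref{AThm} holds for the analytic theory as well.
\end{rmk}

\section{Ages and completion of the proofs}\label{Converse}
\subsection{The Hodge--Tate condition}
We say that $(\w,\Gamma)$ is \emph{Hodge--Tate} if $\sH_{\w,G}$ is concentrated in Hochschild degree zero. Both sides of Conjecture~\ref{Conj} imply this. For the A--model, the argument is the one given for quantum cohomology by Hertling, Manin and Teleman \cite{HMT}.

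\begin{lem}\label{HT}
If $\mf(\C^n,\Gamma,\w)$ has a full exceptional collection, then its length is $\dim\sH_{\w,G}$, and $(\w,\Gamma)$ is Hodge--Tate. If $\sH_{\w,G}$ is generically semisimple, then $(\w,\Gamma)$ is Hodge--Tate.
\end{lem}
\begin{proof}
The first statement follows from \eqref{HHIso} and the additivity of Hochschild homology.

For the second, note first that there are no odd states, since these are nilpotent. Choose a homogeneous basis with Hochschild degrees $d_\alpha$ and dual coordinates $t_\alpha$. By Lemma~\ref{Axioms}(iii), the vector field $X=\sum d_\alpha t_\alpha\partial_\alpha$ preserves the product. Over an algebraic closure of the fraction field of $\C[[t]]$, let $\epsilon_k$ be the primitive idempotents, and write $X=\sum c_k\epsilon_k$. A derivation of a commutative algebra kills its idempotents, so $[X,\epsilon_k]=0$. The vector fields $\epsilon_k$ also commute with one another \cite[Lecture 3]{Dubrovin2D}. It follows that all derivatives of the $c_k$ vanish.

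The $c_k$ are the eigenvalues of $X\star$. So the characteristic polynomial of this operator, whose coefficients lie in $\C[[t]]$, is independent of $t$. Since $X$ vanishes at $t=0$, every $c_k$ is zero. Hence $X=0$, and every $d_\alpha$ is zero.
\end{proof}

If $h\in\Gt$ has eigenvalues $\exp(2\pi\sqrt{-1}\vartheta_i)$ with $0\leq\vartheta_i<1$, then $\age h=\sum\vartheta_i$. We call $h$ \emph{balanced} if $\age h=\age h^{-1}$. Krawitz \cite[Theorem 1.1]{Krawitz} constructed an isomorphism of bigraded vector spaces
\begin{equation}\label{KrawitzIso}
\sH_{\w,G}\simeq\bigoplus_{h\in\Gt}H(\wt_h)^{\Gt};
\end{equation}
see also \cite{ChiodoRuan}. Up to an overall sign, the difference of the two gradings is the Hochschild degree on the left, and is $\age h-\age h^{-1}$ on the summand indexed by $h$ on the right.

\begin{lem}\label{Balanced}
If $(\w,\Gamma)$ is Hodge--Tate, then every $h\in\Gt$ with $V^h=V^{\Gt}$ is balanced.
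\end{lem}
\begin{proof}
For such an $h$, the group $\Gt$ acts trivially on the non-zero space $H(\wt_h)$. So the corresponding summand of \eqref{KrawitzIso} is non-zero.
\end{proof}

\subsection{Balanced elements and orthogonality}
The following is a form of the terminal lemma, and its proof follows that of Morrison and Stevens \cite{MorrisonStevens}.

\begin{lem}\label{Terminal}
If every element of $\Gt$ is balanced, then $\Gt$ is orthogonal.
\end{lem}
\begin{proof}
Let $\sigma(h)$ be the imaginary part of the trace of $h$ on $V$. We must show that $\sigma=0$. For $0<\vartheta<1$ we have $\sum_{k\geq1}\sin(2\pi k\vartheta)/k=\pi(\frac12-\vartheta)$, and therefore
\[
\sum_{k\geq1}\frac{\sigma(h^k)}{k}=\frac{\pi}{2}\big(\age h^{-1}-\age h\big)=0\qquad\text{for all }h\in\Gt.
\]
Suppose that $\sigma\neq0$, and choose $h$ of least order $m$ with $\sigma(h)\neq0$. The function $k\mapsto\sigma(h^k)$ on $\Z/m$ is odd and vanishes on non-units. So it is a linear combination $\sum c_\psi\psi$ of odd Dirichlet characters modulo $m$. Applying the displayed identity to $h^j$ gives $\sum_\psi c_\psi L(1,\psi)\psi(j)=0$ for every unit $j$. The characters are linearly independent, and $L(1,\psi)\neq0$ by Dirichlet's theorem. Hence every $c_\psi$ is zero, a contradiction.
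\end{proof}

In general, Lemma~\ref{Balanced} provides only some of the elements of $\Gt$. For large primes, these suffice because of the following result.

\begin{thm}[{Aoki \cite[Theorem A]{Aoki}}]\label{AokiThm}
Let $r$ be even, and suppose that every prime factor of $m$ is greater than $r$. Let $c_1,\dots,c_r$ be non-zero elements of $\Z/m$ such that, for every unit $j$, the fractional parts of the $jc_i/m$ sum to $r/2$. Then the $c_i$ can be divided into pairs with sum zero.
\end{thm}

\begin{prop}\label{HTOrth}
Under any one of the hypotheses of Theorem~\ref{MainThm}, the dual group of a Hodge--Tate pair is orthogonal.
\end{prop}
\begin{proof}
Let $\xi_1,\dots,\xi_r$ be the non-trivial characters of $\Gt$ occurring in $V$, listed with multiplicity. Their product is trivial, so $\Gt$ is orthogonal if $r\leq2$. We assume that $3\leq r\leq n$.

(i) Let $p\geq2n-1$ be the least prime factor of $\ell$. In particular, $\ell$ is odd. Remove pairs of mutually inverse characters from the list for as long as possible. If $\Gt$ is not orthogonal, we are left, after renumbering, with characters $\xi_1,\dots,\xi_s$, where $s\geq1$, no two of which are inverse. Consider the proper subgroups
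\[
\ker\xi_i\quad(1\leq i\leq r),\qquad\ker(\xi_1\xi_i)\quad(2\leq i\leq s).
\]
There are at most $2n-1\leq p$ of them, and each has at most $\ell/p$ elements. Their union therefore has at most $1+p(\ell/p-1)<\ell$ elements. Choose $h$ outside it, and let $m$ be its order.

Every generator of $\langle h\rangle$ has fixed subspace $V^{\Gt}$. By Lemma~\ref{Balanced} it is balanced, and so has age $r/2$. Ages in $\mathrm{SL}(V)$ are integers, so $r$ is even. By Theorem~\ref{AokiThm}, the list $\xi_1(h),\dots,\xi_r(h)$ is stable under inversion, and hence so is $\xi_1(h),\dots,\xi_s(h)$. As $\xi_1(h)$ is non-trivial and of odd order, we get $\xi_1(h)\xi_i(h)=1$ for some $2\leq i\leq s$. This contradicts the choice of $h$.

(ii) Here $r=n=3$. An element with $V^h=0$ has age $1$ or $2$, and is not balanced. By Lemma~\ref{Balanced} there is no such element, so $\Gt$ is the union of the proper subgroups $H_i=\ker\xi_i$. Any two of these meet trivially, because $\xi_1\xi_2\xi_3=1$. Each is non-trivial, because no group is the union of two proper subgroups. Fix $1\neq h_2\in H_2$. For any $1\neq h_1\in H_1$, the product $h_1h_2$ must lie in $H_3$. This determines $\xi_3(h_1)$, and hence $h_1$. Thus $|H_1|=2$, and likewise $|H_2|=|H_3|=2$. So $\Gt$ has exponent two and preserves $y_1^2+y_2^2+y_3^2$.

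(iii) If a diagonal symmetry of a loop fixes one variable, then it fixes the next, and so is trivial. If $\ell$ is prime, then every non-trivial element generates $\Gt$. In both cases $V^h=V^{\Gt}$ for all $h\neq1$, and Lemmas~\ref{Balanced} and~\ref{Terminal} apply.
\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{MainThm}]
If $\Gt$ is orthogonal, then both sides of Conjecture~\ref{Conj} hold by Theorems~\ref{BThm} and~\ref{AThm}, with the length given by Lemma~\ref{HT}. If either side holds, then $(\w,\Gamma)$ is Hodge--Tate by Lemma~\ref{HT}, and $\Gt$ is orthogonal by Proposition~\ref{HTOrth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EquivThm}]
We have shown that (a), (b) and (c) are equivalent and imply (d). The duals of the groups between $\Gamma$ and $\Gamma_\w$ are the subgroups of $\Gt$. Orthogonality passes to subgroups, so (a) implies (e).

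Suppose that (e) or (f) holds, and let $h\in\Gt$. Applying Lemmas~\ref{HT} and~\ref{Balanced} to the group whose dual is $\langle h\rangle$ shows that $h$ is balanced. So (a) follows from Lemma~\ref{Terminal}.

It remains to show that (d) implies (f), which is a standard argument (compare \cite{Elagin}). Put $Q'=\Gamma'/\Gamma$. Restriction from $\Gamma'$ to $\Gamma$ has a two-sided adjoint $\Ind$, with $\Res\Ind\mathcal{E}=\bigoplus_{q\in Q'}q^*\mathcal{E}$. Every object $\mathcal{F}$ is a summand of $\Ind\Res\mathcal{F}$. So the objects $\Ind\mathcal{E}$, for $\mathcal{E}$ in the given collection, split-generate $\mf(\C^n,\Gamma',\w)$.

Draw an arrow between distinct members of the collection whenever there is a non-zero morphism, of any degree, from one to the other. This graph has no directed cycle. Neither does its quotient by $Q'$, since a cycle would lift to an infinite directed path. Hence the members of one orbit are mutually orthogonal, and the orbits can be ordered semi-orthogonally. As $Q'$ is finite, $q^*\mathcal{E}\simeq\mathcal{E}[k]$ forces $k=0$. It follows that $\End^\bullet(\Ind\mathcal{E})$ lies in degree zero and is a twisted group algebra of the stabiliser of $\mathcal{E}$, so it is semisimple. Taking one $\mathcal{E}$ from each orbit, the distinct indecomposable summands of the $\Ind\mathcal{E}$ form a full exceptional collection.
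\end{proof}

\begin{proof}[Proof of Corollary~\ref{CurveCor}]
A diagonal subgroup of $\mathrm{SL}(2,\C)$ preserves $y_1y_2$, so Theorem~\ref{AThm} applies. By Remark~\ref{Analytic}, it also applies to the analytic theory if no variable has weight $1/2$. If some variable does, then the central charge is less than $1$, and this case is part of \cite[Theorem 1.4]{FHS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{SurfaceCor}]
By the proof of Theorem~\ref{MainThm}, each side is equivalent to the Hodge--Tate condition. If $n_\gamma>0$, the weights of $H(\w_\gamma)^G$ are integers strictly between $0$ and $n_\gamma$. So the summands with $n_\gamma\leq2$ lie in Hochschild degree zero, and $H(\w)^G$ lies in degrees $\pm1$. The latter space is the first cohomology of the curve in question \cite{Steenbrink}.
\end{proof}

\section{Small primes}\label{SmallPrimes}
For arbitrary $(\w,\Gamma)$, we have shown that orthogonality implies both sides of Conjecture~\ref{Conj}, and that either side implies the Hodge--Tate condition. What remains of the conjecture is the case of Hodge--Tate pairs whose dual group is not orthogonal. For $n=4$, hypothesis (i) of Theorem~\ref{MainThm} excludes the primes $2$, $3$ and $5$. The following examples show that neither condition characterises the existence of a full exceptional collection without such a hypothesis.

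\begin{ex}
Let $\w=x_1^3+x_2^3+x_3^3+x_4^3$ and $\Gamma=\C^*$. The dual group is $\mu_3^4\cap\mathrm{SL}(4,\C)$, which is not orthogonal. A linear change of coordinates turns $\w$ into
\[
x_1^2x_2+x_2^2x_1+x_3^2x_4+x_4^2x_3.
\]
The dual of $\C^*$ for this polynomial is generated by $(\zeta,\zeta,\zeta^{-1},\zeta^{-1})$, where $\zeta$ is a primitive cube root of unity, and is orthogonal. So $\mf(\C^4,\C^*,\w)$ has a full exceptional collection. By Theorem~\ref{EquivThm}, no such collection is invariant under the diagonal symmetries of the Fermat form.
\end{ex}

\begin{ex}
Let $\w=x_1^5+x_2^5+x_3^5+x_4^5$, and let $G\subset\mathbb{F}_5^4$ be spanned by $(1,1,1,1)$ and $(1,2,3,4)$. Then $\Gt$ consists of the vectors $(ai+bi^2)_{i=1}^4$ with $a,b\in\mathbb{F}_5$. Those with $ab=0$ are balanced. Those with $ab\neq0$ fix exactly one coordinate axis and are not balanced, so $\Gt$ is not orthogonal. They contribute nothing to \eqref{KrawitzIso}, because $\Gt$ acts on each axis through the whole of $\mu_5$. The pair is therefore Hodge--Tate, and the bound in Proposition~\ref{HTOrth} is sharp for $n=4$.

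The quotient $(\w^{-1}(0)\setminus\{0\})/\Gamma$ is the classical Godeaux surface. By the equivariant form of Orlov's theorem \cite{Orlov09, BFKKernels}, its derived category is a semi-orthogonal component of $\mf(\C^4,\Gamma,\w)$. Its Grothendieck group has $5$-torsion \cite{BBS}, so $\mf(\C^4,\Gamma,\w)$ has no full exceptional collection.
\end{ex}

\end{document}
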